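\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\def\CC{\mathbb{C}}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\dist{\operatorname{dist}}

\begin{document}
\title{Cooperation principle and global convergence of the\\ randomly relaxed Ehrlich--Aberth method}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Ehrlich--Aberth method approximates all roots of a complex polynomial at once. It was recently shown to fail on an open set of polynomials and starting vectors. We multiply each of its corrections by an independent random number, for instance a uniform point of the disk $|\lambda-1|\le 1$. We prove that the resulting method converges almost surely to the full vector of roots, for every polynomial with simple roots and every starting vector at which the first step is defined. The law of the factors does not depend on the polynomial or its degree, and it may be concentrated arbitrarily near $1$. The running time has an exponential tail. Moreover, almost every fixed sequence of factors gives convergence on an open dense set of full measure of polynomials and starting vectors. The proof extends Sumi's cooperation principle to a non-compact phase space by means of a Lyapunov function built from clusters of approximations.
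\end{abstract}

\section{Introduction}

In this paper, we study the Ehrlich--Aberth root-finding method as a random holomorphic dynamical system on $\CC^d$.

Our motivation is the global convergence problem for methods that find all roots of a polynomial simultaneously. Let $p$ be a monic polynomial of degree $d\ge2$ with simple roots. The method of Ehrlich \cite{E} and Aberth \cite{A} replaces each entry $z_i$ of a vector $z\in\CC^d$ by $z_i-a_i(z)$, where
\begin{equation}\label{eq:a}
a_i(z):=\frac{p(z_i)}{D_i(z)},\qquad D_i(z):=p'(z_i)-p(z_i)\sum_{j\ne i}\frac1{z_i-z_j}.
\end{equation}
It is very reliable in practice, and a variant of it underlies the solver MPSolve \cite{BR}. The classical convergence theorems, however, require a good starting vector (see \cite{P}).

The global results have been negative. C.~McMullen \cite{Mc} proved that no purely iterative rational algorithm in one variable is generally convergent in degree $d\ge4$. B.~Reinke, D.~Schleicher and M.~Stoll \cite{RSS} found attracting cycles for the Weierstrass method, the other classical simultaneous method. Reinke \cite{R} found diverging orbits for both methods. Finally, T.~Grabbel, N.~Srkalovic and D.~Schleicher \cite{GSS} showed that the Ehrlich--Aberth method has an attracting cycle of period $4$ for an open set of polynomials in each degree $d\ge7$.

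For Newton's method in one variable there are remedies. One can choose the starting points carefully \cite{HSS}, or one can add noise. Random iteration of rational maps goes back to J.~E.~Fornaess and N.~Sibony \cite{FS}. H.~Sumi \cite{S11,S13} discovered that randomly chosen maps tend to cooperate and to remove the chaos that each of them has. He later proved that Newton's method with a suitable random complex step length almost surely finds a root \cite{S21}. That theorem is the closest predecessor of ours. It concerns a single point moving on the Riemann sphere.

This leads to the following question. \emph{Can step lengths that are chosen without looking at the polynomial or the iterates make the Ehrlich--Aberth method globally convergent?} We know of no earlier theorem of this kind in general degree. We show that the answer is yes.

To state the results, let $\Omega_p$ be the set of $z\in\CC^d$ with distinct entries and with $D_i(z)\ne0$ for all $i$. This is the set where (\ref{eq:a}) is defined. Let $Z_p\subset\Omega_p$ be the set of the $d!$ {\bf root vectors}, that is, the orderings of the roots of $p$. We measure how bad a starting vector is by
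\[
h(z):=\max_{i\ne j}\max\{1,\ |z_i|,\ |a_i(z)|,\ |z_i-z_j|^{-1}\}.
\]
Let $\Delta:=\{\lambda\in\CC\mid|\lambda-1|\le1\}$. We call a probability measure $\tau$ on $\CC$ {\bf admissible} if its support is $\Delta$, it has a bounded density, and it is invariant under rotations about $1$. We consider the iteration
\begin{equation}\label{eq:it}
z^{(0)}=z,\qquad z_i^{(n)}=z_i^{(n-1)}-\lambda_i^{(n)}a_i(z^{(n-1)})\quad(1\le i\le d),
\end{equation}
where all the $\lambda_i^{(n)}$ are independent with law $\tau$.

\begin{thm}[Global convergence, see Theorem~\ref{t:conv}]\label{t:A}
Let $\tau$ be admissible and let $p$ have simple roots. Then there exist $C>0$ and $\theta\in(0,1)$ such that the following hold for every $z\in\Omega_p$.
\begin{itemize}
\item[\rm(1)] Almost surely, the orbit {\rm(\ref{eq:it})} is defined for all $n$ and converges to a root vector $z^{(\infty)}$.
\item[\rm(2)] For each $m\ge0$, the probability that $\|z^{(n)}-z^{(\infty)}\|>\theta^n$ for some $n\ge m$ is at most $Ch(z)\theta^m$.
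\end{itemize}
\end{thm}

The factors can also be drawn once and for all. This gives a deterministic, non-autonomous method that converges for generic input.

\begin{thm}[General convergence, see Theorem~\ref{t:gen}]\label{t:B}
Let $\tau$ be admissible and let $d\ge2$. For almost every sequence of factors, the set of pairs $(p,z)$ for which {\rm(\ref{eq:it})} converges to a root vector contains an open dense set of full Lebesgue measure.
\end{thm}

The main idea comes from \cite{S13}, in particular from Cooperation Principles II and VI there. Suppose that every point can be sent by \emph{some} composition of the maps into a region where the system contracts on average. Compactness then gives a uniform probability of reaching that region in bounded time, and exponential convergence follows. One needs no information on the attracting cycles of the individual maps. We prove the required reachability in Theorem~\ref{t:reach}.

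The difficulty is that $\Omega_p$ is not compact. Approximations may collide, crowd around one root, escape to infinity, or be thrown far away when some $D_i$ is small. These events may occur together and on many scales. Most of the paper is devoted to the following substitute for compactness.

\begin{thm}[Recurrence, see Theorem~\ref{t:lyap}]\label{t:C}
Under the assumptions of Theorem~\ref{t:A}, there exist a proper continuous function $V:\Omega_p\to[1,\infty)$ and constants $\theta_0<1$ and $C$ such that $\EE\,V(z^{(1)})\le\theta_0V(z)+C$ for all $z\in\Omega_p$.
\end{thm}

For the proof we use Aberth's picture of roots and approximations as opposite electric charges. An inequality of Gauss--Lucas type shows that an extreme member of an isolated cluster moves in the right direction. Rotation invariance of $\tau$ preserves this on average. A cluster that is not isolated is controlled by a larger one. We add the resulting inequalities with rapidly growing weights, a device modelled on the systems of inequalities of Eskin, Margulis and Mozes \cite{EMM}.

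\begin{rem}
We treat the simultaneous (Jacobi) update, which is the version studied in \cite{GSS}. We prove nothing about multiple roots, the Gauss--Seidel update or the Weierstrass method. The constants in Theorem~\ref{t:A} depend on $p$ and $\tau$ and are not explicit. The rate we obtain is linear, but it can be made as fast as desired (Example~\ref{e:laws}). The support of $\tau$ cannot be replaced by an arbitrarily small disk about $1$ (Example~\ref{e:gss}).
\end{rem}

Section~\ref{Pre} fixes the notation and Section~\ref{Results} contains the full statements. Section~\ref{Tools} collects the elementary estimates that we use. The proofs are in Section~\ref{Proofs}, and Section~\ref{Examples} gives examples.

\section{Preliminaries}\label{Pre}

In this section we set up the Markov process.

\medskip\noindent{\bf Notation:} We fix an admissible $\tau$ and a monic polynomial $p$ of degree $d\ge2$ with simple roots. We write $\Omega=\Omega_p$ and $Z=Z_p$, and $\|\cdot\|$ is the Euclidean norm. The letter $\zeta$ always denotes a root of $p$. An affine change of the variable conjugates (\ref{eq:it}) to the iteration for the transformed polynomial and changes $h$ by a bounded factor. Hence we may assume that $|\zeta|\le1$ for all roots. The letters $c$ and $C$ denote positive constants that may change from line to line and never depend on $z$.

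\begin{df}
For $\lambda\in\Delta^d$ and $z\in\Omega$, let $f_\lambda(z):=(z_i-\lambda_ia_i(z))_{i=1}^d$. When $\lambda$ has law $\tau^{\otimes d}$, we write $\lambda_i=1+\xi_i$ and $\tilde z:=f_\lambda(z)$. A tilde on a function denotes its value at $\tilde z$. The {\bf transition operator} is $M_\tau\varphi(z):=\EE\,\varphi(\tilde z)$. We set
\[
m_2:=\EE|\xi_1|^2<1,\qquad \chi(\tau):=\EE\log|\xi_1|<0.
\]
\end{df}

\begin{rem}\label{r:def}
Let $z\in\Omega$. Each $\tilde z_i-\tilde z_j$ $(i\neq j)$ and each $D_i(\tilde z)$ is a rational function of $\lambda\in\CC^d$ that is finite and non-zero at $\lambda=0$. Hence $\tilde z\in\Omega$ almost surely, and (\ref{eq:it}) defines a Markov chain on $\Omega$. Since $\Omega$ is open, dominated convergence shows that $M_\tau$ preserves the bounded continuous functions on $\Omega$.
\end{rem}

\begin{rem}\label{r:proper}
The sets $\{z\in\Omega\mid h(z)\le R\}$ are compact. Indeed, they are bounded, and a limit point $z$ has distinct entries and satisfies $|p(z_i)|\le R|D_i(z)|$. If $D_i(z)=0$, then $p(z_i)=p'(z_i)=0$, which is impossible.
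\end{rem}

\begin{df}
Let $\langle x\rangle:=(1+|x|^2)^{1/2}$, a $1$-Lipschitz function on $\CC$. For $z\in\Omega$ we set
\[
w_i:=\langle z_i\rangle,\qquad \delta_i:=\min\{w_i,\ \min_{j\ne i}|z_i-z_j|\},\qquad \kappa_i:=\max\{1,|a_i|/w_i\}.
\]
Since $|\lambda_i|\le2$, we have $\tilde w_i\le3w_i\kappa_i$. If $z_i$ is a root, then $a_i=0$. Otherwise $a_i=1/S_i$, where
\[
S_i:=\sum_\zeta\frac1{z_i-\zeta}-\sum_{j\ne i}\frac1{z_i-z_j}.
\]
\end{df}

\section{Results}\label{Results}

In this section we state the results in full.

\subsection{Recurrence and reachability}\label{Rec}

The two results of this subsection allow us to apply the cooperation principle. They are proved in subsection~\ref{PRec}.

\begin{thm}[Recurrence]\label{t:lyap}
There exist a continuous function $V:\Omega\to[1,\infty)$ with compact sublevel sets and constants $\theta_0\in(0,1)$ and $C>0$ such that $V\le Ch$ and $M_\tau V\le\theta_0V+C$ on $\Omega$.
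\end{thm}

\begin{thm}[Reachability]\label{t:reach}
For each $z\in\Omega$ there exist $\lambda^{(1)},\dots,\lambda^{(n)}\in\Delta^d$ such that the orbit {\rm(\ref{eq:it})} stays in $\Omega$ up to time $n$ and $z^{(n)}\in Z$.
\end{thm}

\subsection{Convergence}\label{Conv}

The results of this subsection are proved in subsection~\ref{PConv}.

\begin{thm}[Global convergence]\label{t:conv}
There exist $C>0$ and $\theta\in(0,1)$ such that all of the following hold.
\begin{itemize}
\item[\rm(1)] For each $z\in\Omega$, the orbit converges almost surely to some $z^{(\infty)}\in Z$. For each $m\ge0$,
\[
\PP\bigl(\|z^{(n)}-z^{(\infty)}\|>\theta^n\text{ for some }n\ge m\bigr)\le Ch(z)\theta^m.
\]
\item[\rm(2)] For $z\in\Omega$ and $\varepsilon\in(0,1)$, let $N_\varepsilon$ be the least $m$ such that $\|z^{(n)}-z^{(\infty)}\|\le\varepsilon$ for all $n\ge m$. Then $\EE N_\varepsilon\le C(1+\log h(z)+\log(1/\varepsilon))$.
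\item[\rm(3)] For each $z\in\Omega$, almost surely $\limsup_n\frac1n\log\|z^{(n)}-z^{(\infty)}\|\le\chi(\tau)$.
\item[\rm(4)] For each $y\in Z$, the probability $T_y(z)$ of tending to $y$ from $z$ is a continuous function of $z\in\Omega$.
\end{itemize}
\end{thm}

In the next theorem $p$ varies. We identify the monic polynomials of degree $d$ with $\CC^d$.

\begin{thm}[General convergence]\label{t:gen}
For a sequence $\Lambda=(\lambda^{(n)})_{n\ge1}$ in $\Delta^d$, let $\mathcal A_\Lambda\subset\CC^{2d}$ be the set of $(p,z)$ such that $p$ has simple roots and the orbit {\rm(\ref{eq:it})} stays in $\Omega_p$ and converges to a point of $Z_p$. For almost every $\Lambda$, the set $\mathcal A_\Lambda$ is open and dense, and its complement has Lebesgue measure zero.
\end{thm}

\section{Tools}\label{Tools}

We shall use the identities
\begin{equation}\label{eq:half}
\operatorname{Re}\frac1{1-v}=\frac12+\frac{1-|v|^2}{2|1-v|^2},\qquad
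\Bigl|1-\frac1\sigma\Bigr|^2=1+\frac{1-2\operatorname{Re}\sigma}{|\sigma|^2}.
\end{equation}
For a polynomial $g$, let $\|g\|:=\max_{|x|\le1}|g(x)|$. If $\deg g\le m$, the maximum principle for $x^mg(1/x)$ gives
\begin{equation}\label{eq:growth}
|g(x)|\le\max\{1,|x|\}^m\|g\|.
\end{equation}

\begin{lem}\label{l:anti}
There is a constant $C$, depending only on $\tau$, such that $\int|g|^{-s}d\tau\le C\|g\|^{-s}$ for every non-zero polynomial $g$ of degree at most $m$ and every $s\in(0,1/m]$. In particular, $\EE|u-\lambda_iv|^{-s}\le C(|u|+|v|)^{-s}$ for $(u,v)\ne(0,0)$ and $s\in(0,1]$.
\end{lem}
\begin{proof}
Since $\tau$ has bounded support and bounded density, there is a $C\ge1$ with $\int(1+|b|)|x-b|^{-1}d\tau(x)\le C$ for all $b\in\CC$. If $b_1,b_2,\dots$ are the zeros of $g$, then $\|g\|/|g(x)|\le\prod_k(1+|b_k|)|x-b_k|^{-1}$. Now apply H\"older's inequality.
\end{proof}

\begin{lem}\label{l:second}
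For each $D>0$ there is a $C_0$ with the following property. Let $\xi$ be a rotation invariant random variable in the unit disk with density at most $D$. Then for all $v\in\CC$ and $\alpha\in(0,1/2]$,
\[
\EE|1+\xi v|^{-\alpha}\le1+C_0\alpha^2\min\{|v|^2,1\}.
\]
\end{lem}
\begin{proof}
We have $\EE|1+\xi v|^{-1}\le2\pi D/|v|$. By Jensen's inequality, the left-hand side is therefore at most $1$ when $|v|\ge2\pi D$. For smaller $v$, let $Y:=\log|1+\xi v|$. Subharmonicity and rotation invariance give $\EE Y\ge0$. Hence
\[
\EE e^{-\alpha Y}\le1+\alpha^2\EE(Y^2e^{|Y|/2}).
\]
If $|v|\le1/2$, then $|Y|\le2|v|$ and we are done. If $1/2\le|v|\le2\pi D$, then $Y$ is bounded above and $\EE e^{-Y}\le4\pi D$, so the last expectation is bounded.
\end{proof}

The next lemma says that a correction can be small only near a root.

\begin{lem}\label{l:small}
If $|a_i|<\delta_i/(4d)$, then there is a root $\zeta$ with $|z_i-\zeta|\le2d|a_i|<\delta_i/2$, and $w_i<3$.
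\end{lem}
\begin{proof}
The first claim is clear if $a_i=0$. Otherwise $|\sum_\zeta(z_i-\zeta)^{-1}|\ge|a_i|^{-1}-d/\delta_i\ge(2|a_i|)^{-1}$, which gives the root. Then $w_i\le\sqrt2+w_i/2$.
\end{proof}

\section{Proofs}\label{Proofs}

\subsection{Proofs of results in \ref{Rec}}\label{PRec}

We need three lemmas for Theorem~\ref{t:lyap}. The first one describes isolated clusters. Throughout, $B$ is a subset of $\{1,\dots,d\}$.

\begin{lem}\label{l:rep}
There exist $\alpha\in(0,1/4]$, $H\ge9$ and $c>0$, depending only on $\tau$ and $d$, such that the following hold for all $z\in\Omega$.
\begin{itemize}
\item[\rm(1)] Let $\sharp B\ge2$, and let $i,j\in B$ be such that $s:=|z_i-z_j|$ is the diameter of $\{z_k\}_{k\in B}$. Suppose that all roots and all $z_l$ with $l\notin B$ are at distance at least $Hs$ from this set. Then $|a_i|,|a_j|\le2s$ and
\[
\EE|\tilde z_i-\tilde z_j|^{-\alpha}\le s^{-\alpha}\bigl(1-c(\delta_i/s)^2\bigr).
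\]
\item[\rm(2)] Let $\sharp B\ge2$, let $\zeta$ be a root, and let $i\in B$ be such that $s:=|z_i-\zeta|=\max_{k\in B}|z_k-\zeta|$. Suppose that all other roots and all $z_l$ with $l\notin B$ are at distance at least $Hs$ from $\zeta$. Then
\[
\EE\bigl(\max_{k\in B}|\tilde z_k-\zeta|\bigr)^{-\alpha}\le s^{-\alpha}\bigl(1-c(\delta_i/s)^2\bigr).
\]
\item[\rm(3)] Let $B\ne\emptyset$, and let $i\in B$ be such that $|z_i|=\min_{k\in B}|z_k|$. Suppose that $|z_i|\ge H$ and that $|z_i|\ge H|z_l|$ for all $l\notin B$. Then
\[
\EE\,\tilde w_i^2\le w_i^2\bigl(1-c(\delta_i/w_i)^2\bigr).
\]
\end{itemize}
\end{lem}

\begin{proof}
Let $C_0$ be the constant of Lemma~\ref{l:second}, with $D$ four times the supremum of the density of $\tau$. We first choose a small $\eta\in(0,(1-m_2)/4)$ depending on $\tau$, and then a small $\alpha$ depending on $\tau$ and $\eta$. We take $H\ge9$ with $2d/(H-1)\le\eta$.

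(1) Let $u:=z_i-z_j$, $\sigma_i:=-uS_i$ and $\sigma_j:=uS_j$. For $k\in B\setminus\{i\}$ we have $u/(z_i-z_k)=1/(1-v)$ with $v=(z_k-z_j)/u$ and $|v|\le1$. By (\ref{eq:half}) these terms have positive real part, and the term $k=j$ equals $1$. The other terms of $\sigma_i$ contribute at most $\eta$ in modulus. Hence $\operatorname{Re}\sigma_i\ge1/2$ and $|\sigma_i|\le Cs/\delta_i$. In the same way $\operatorname{Re}\sigma_j\ge1/2$.

For $k=i,j$ let $t_k:=1/\sigma_k$. Then $\operatorname{Re}t_k\ge|t_k|^2/2$ and $|a_k|=s|t_k|\le2s$. Moreover
\[
\tilde z_i-\tilde z_j=u\,(1+t_i+t_j+\xi_it_i+\xi_jt_j).
\]
Put $x:=|t_i|^2+|t_j|^2\le8$. Then $|1+t_i+t_j|\ge1+x/2\ge e^{x/5}$. The variable $(\xi_it_i+\xi_jt_j)/(|t_i|+|t_j|)$ satisfies the assumptions of Lemma~\ref{l:second}. Therefore, for small $\alpha$,
\[
s^\alpha\,\EE|\tilde z_i-\tilde z_j|^{-\alpha}\le e^{-\alpha x/5}(1+2C_0\alpha^2x)\le e^{-\alpha x/10}.
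\]
Since $x\ge c(\delta_i/s)^2$, statement (1) follows.

(2) For $k\in B$ with $z_k\ne\zeta$, we now let $\sigma_k:=(z_k-\zeta)S_k$ and $t_k:=1/\sigma_k$. Then
\[
\sigma_k=1-\sum_{l\in B\setminus\{k\}}\frac{z_k-\zeta}{z_k-z_l}+\varepsilon_k,\qquad|\varepsilon_k|\le\eta.
\]
If $t_k\ne1$, we also have
\begin{equation}\label{eq:factor}
\tilde z_k-\zeta=(z_k-\zeta)(1-t_k)(1+\xi_kv_k),\qquad v_k:=-t_k/(1-t_k).
\end{equation}
Note that $\delta_i\le2s$ and $|\sigma_i|\le Cs/\delta_i$. We consider two cases.

\emph{Case 1: $\operatorname{Re}\sigma_i\le1/2-\eta$.} By (\ref{eq:half}), $|1-t_i|^2\ge1+2\eta|t_i|^2$, and so $|v_i|\le|t_i|$. Put $x:=\min\{|t_i|^2,1\}\ge c(\delta_i/s)^2$. For small $\alpha$, Lemma~\ref{l:second} gives
\[
s^\alpha\,\EE|\tilde z_i-\zeta|^{-\alpha}\le e^{-\alpha\eta x/2}(1+C_0\alpha^2x)\le e^{-\alpha\eta x/4},
\]
which suffices.

\emph{Case 2: $\operatorname{Re}\sigma_i>1/2-\eta$.} Since $z_i$ is farthest from $\zeta$, (\ref{eq:half}) gives $\operatorname{Re}\sigma_i\le1-(\sharp B-1)/2+\eta$. Hence $B=\{i,j\}$ has two elements. Let $r:=(z_j-\zeta)/(z_i-\zeta)$ and $\omega:=|1-r|\in[\delta_i/s,2]$. From $\sigma_i=1-(1-r)^{-1}+\varepsilon_i$ and (\ref{eq:half}) we obtain
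\[
0\le1-|r|^2<4\eta\omega^2.
\]
In particular $r\ne0$ for small $\eta$, and $\sigma_j=(1-r)^{-1}+\varepsilon_j$. Thus, for $k=i,j$ and with absolute implied constants,
\[
\operatorname{Re}\sigma_k=\tfrac12+O(\eta),\qquad|t_k|=\omega(1+O(\eta)),\qquad|1-t_k|=1+O(\eta\omega^2).
\]
For small $\eta$ it follows that $\omega/2\le|v_k|\le2\omega$. By (\ref{eq:factor}),
\[
\max_{k\in B}|\tilde z_k-\zeta|\ge s\,(1-O(\eta\omega^2))\max_{k\in B}|1+\xi_kv_k|.
\]

Here the gain comes from the noise. Consider the event
\[
|\xi_i|\le\tfrac14,\quad|\arg(-\xi_iv_i)|\le\tfrac\pi3,\quad|\xi_j|\ge\tfrac12,\quad|\arg(\xi_jv_j)|\le\tfrac\pi3.
\]
Its probability $c_1>0$ depends only on $\tau$. On this event $|1+\xi_iv_i|\le1$ and $|1+\xi_jv_j|\ge1+\omega/8$. Since $(1+\omega/8)^{-\alpha}\le1-\alpha\omega/16$, Lemma~\ref{l:second} gives
\[
\EE\min_{k\in B}|1+\xi_kv_k|^{-\alpha}\le\EE|1+\xi_iv_i|^{-\alpha}-\frac{c_1\alpha\omega}{16}\le1+4C_0\alpha^2\omega^2-\frac{c_1\alpha\omega}{16}.
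\]
Using $\omega^2\le2\omega$, we see that $s^\alpha$ times the expectation in (2) is at most
\[
\exp\bigl(\alpha\omega\,(O(\eta)+8C_0\alpha-c_1/16)\bigr)\le e^{-c_1\alpha\omega/32},
\]
provided that $\eta$ and $\alpha$ are small. Since $\omega\ge(\delta_i/s)^2/2$, statement (2) follows.

(3) Let $\sigma:=z_iS_i$. If $y$ is one of the $d$ roots, or one of the $d-\sharp B$ points $z_l$ with $l\notin B$, then $z_i/(z_i-y)$ is within $1/(H-1)$ of $1$. For $k\in B\setminus\{i\}$, (\ref{eq:half}) gives $\operatorname{Re}(z_i/(z_i-z_k))\le1/2$. Hence
\[
\operatorname{Re}\sigma\ge\sharp B-(\sharp B-1)/2-\eta\ge1-\eta.
\]
Since $z_i=\sigma a_i$ and $\EE\xi_i=0$,
\[
\EE|\tilde z_i|^2=|z_i|^2-(2\operatorname{Re}\sigma-1-m_2)|a_i|^2\le|z_i|^2-\tfrac12(1-m_2)|a_i|^2.
\]
Finally, $w_i>3$, so $|a_i|\ge\delta_i/(4d)$ by Lemma~\ref{l:small}.
\end{proof}

We keep this $\alpha$ and this $H$, and we set
\begin{equation}\label{eq:exp}
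q:=\frac2\alpha,\qquad A:=3(q+1),\qquad\gamma:=\frac\alpha{2d},\qquad\beta:=\frac{\gamma}{2(A^{d+1}+2)}.
\end{equation}
Thus $0<\beta<\gamma<\alpha\le1/4$. Constants may depend on these numbers.

\begin{df}
A {\bf cluster} is a formal set $X$ of one of three types: $B$ with $\sharp B\ge2$; $B\cup\{\zeta\}$ with $\sharp B\ge2$; or $B\cup\{\infty\}$ with $\sharp B\ge1$. Thus $2\le\sharp X\le d+1$. With $w_B:=\min_{k\in B}w_k$ and $s_B:=\max_{k,l\in B}|z_k-z_l|$, we define functions on $\Omega$ by
\[
F_B:=w_B^\beta\max\{1,w_B/s_B\}^\alpha,\quad
F_{B\cup\{\zeta\}}:=\bigl(\max_{k\in B}|z_k-\zeta|\bigr)^{-\alpha},\quad
F_{B\cup\{\infty\}}:=w_B^\beta.
\]
We also set
\[
G:=\max_XF_X\ge1,\qquad F_X^+:=\max\bigl(\{1\}\cup\{F_Y\mid\sharp Y>\sharp X\}\bigr),\qquad K:=\max_iw_i^\beta\kappa_i^\gamma.
\]
\end{df}

The functions $F_X$ detect collisions and escape, while $K$ detects large corrections. For each $i$ we have
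\begin{equation}\label{eq:G}
w_i^{\alpha+\beta}\delta_i^{-\alpha}\le2G.
\end{equation}
Indeed, if $\delta_i\ge w_i/2$, we use the cluster $\{i,\infty\}$. Otherwise $\delta_i=|z_i-z_j|$ for some $j$ with $w_j\ge w_i/2$, and we use $\{i,j\}$. By separating the cases $\kappa_i\le T$ and $\kappa_i>T$, we also get
\begin{equation}\label{eq:T}
(w_i\kappa_i)^\beta\le T^\beta(w_i^\beta+T^{-\gamma}K)\qquad(T\ge1).
\end{equation}

\begin{lem}\label{l:cluster}
There exist $c,C>0$ such that for every cluster $X$ and every $T\ge1$,
\[
M_\tau F_X\le F_X-cF_X(F_X/G)^q+CT^\beta(F_X^++T^{-\gamma}K)\quad\text{on }\Omega.
\]
\end{lem}

\begin{proof}
We first prove the rough bound
\begin{equation}\label{eq:rough}
M_\tau F_X\le CT^\beta(F_X+T^{-\gamma}K).
\end{equation}
For $X=B\cup\{\zeta\}$, apply Lemma~\ref{l:anti} to $\tilde z_i-\zeta$, where $z_i$ is a member farthest from $\zeta$. For the other two types, choose $i\in B$ with $w_i=w_B$ and let $W:=w_i\kappa_i$. Then $\tilde w_B\le3W$, and (\ref{eq:T}) settles the case $X=B\cup\{\infty\}$. For $X=B$, choose $j\in B$ with $|z_i-z_j|\ge s_B/2$. Applying Lemma~\ref{l:anti} to $\lambda_i$ and then to $\lambda_j$, we get
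\[
M_\tau F_B\le(3W)^\beta+(3W)^{\alpha+\beta}\,\EE|\tilde z_i-\tilde z_j|^{-\alpha}
\le CW^\beta+\frac{CW^{\alpha+\beta}}{\max\{s_B,|a_i|\}^\alpha}.
\]
If $\kappa_i=1$, this is at most $CF_B$. If $\kappa_i>1$, then $W=|a_i|$ and it is at most $CW^\beta$. We then use (\ref{eq:T}) and $w_B^\beta\le F_B$. This proves (\ref{eq:rough}).

We take $c\le1$. Then (\ref{eq:rough}) proves the lemma at every point where $F_X\le CF_X^+$. We show that Lemma~\ref{l:rep} applies at the remaining points.

\emph{Type $X=B$.} Write $s=s_B$. If $s>w_B/(2H)$, then $F_B\le CF_{B\cup\{\infty\}}$. So suppose that $s\le w_B/(2H)$. If some $z_l$ with $l\notin B$ lies within $Hs$ of a member, then $w_l\ge w_B/2$ and $s_{B\cup\{l\}}\le(H+1)s$, whence $F_B\le CF_{B\cup\{l\}}$. If a root $\zeta$ lies within $Hs$ of a member, then $w_B\le\sqrt2+w_B/2$, whence $F_B\le CF_{B\cup\{\zeta\}}$.

In the remaining case, let $i,j$ be as in Lemma~\ref{l:rep}(1). Then $|\tilde z_i-\tilde z_j|\le9s\le w_B$ and $\tilde w_B\le\tilde w_i\le w_B+5s$. Hence $\tilde F_B\le(w_B+5s)^{\alpha+\beta}|\tilde z_i-\tilde z_j|^{-\alpha}$, and
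\[
M_\tau F_B\le(1+5s/w_B)\,F_B\bigl(1-c(\delta_i/s)^2\bigr)\le F_B\bigl(1-c(\delta_i/s)^2\bigr)+5F_{B\cup\{\infty\}}.
\]
By (\ref{eq:G}), $(\delta_i/s)^\alpha\ge F_B/(2G)$. This gives the claim.

\emph{Type $X=B\cup\{\zeta\}$.} Write $F_X=s^{-\alpha}$. If another root lies within $Hs$ of $\zeta$, then $F_X\le C$. If some $z_l$ with $l\notin B$ does, then $F_X\le CF_{X\cup\{l\}}$. Otherwise Lemma~\ref{l:rep}(2) applies, and $(\delta_i/s)^\alpha\ge F_X/(2G)$ by (\ref{eq:G}).

\emph{Type $X=B\cup\{\infty\}$.} Choose $i\in B$ with $w_i=w_B$. If $|z_i|<H$, then $F_X\le C$. If $|z_i|<H|z_l|$ for some $l\notin B$, then $F_X\le CF_{X\cup\{l\}}$. Otherwise Lemma~\ref{l:rep}(3) and Jensen's inequality give
\[
M_\tau F_X\le(\EE\,\tilde w_i^2)^{\beta/2}\le F_X\bigl(1-c(\delta_i/w_i)^2\bigr),
\]
and $(\delta_i/w_i)^\alpha\ge F_X/(2G)$ by (\ref{eq:G}).
\end{proof}

Next we show that a large correction is unlikely to be followed by another one.

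\begin{lem}\label{l:kick}
There exists $C>0$ such that $M_\tau K\le CT^\beta(G+T^{-\gamma}K)$ on $\Omega$ for every $T\ge1$.
\end{lem}

\begin{proof}
Fix $i$ and let $W:=w_i\kappa_i$. By (\ref{eq:T}), it suffices to prove
\begin{equation}\label{eq:kick}
\EE(\tilde w_i^\beta\tilde\kappa_i^\gamma)\le C(G+W^\beta).
\end{equation}
If $a_i=0$, then $\tilde z_i=z_i$ is a root and this is clear. Let $a_i\ne0$. Define
\[
P(x):=\prod_\zeta(x-\zeta/W),\qquad Q(x):=\prod_{l\ne i}\frac{x-\tilde z_l/W}{\langle\tilde z_l/W\rangle},\qquad N:=P'Q-PQ'.
\]
These polynomials do not depend on $\lambda_i$. The polynomial $P$ is monic of degree $d$ with zeros in the closed unit disk. The polynomial $Q$ is a product of $d-1$ factors $ux-v$ with $|u|^2+|v|^2=1$. All such pairs $(P,Q)$ form a compact set, on which $Q\neq0$ and $\deg Q<\deg P$. Hence $N$ is never the zero polynomial, and $\|N\|\ge c$. Moreover, $|PQ|$ and $|N|$ are at most $C$ on $\{|x|\le3\}$.

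Let $g(t):=N((z_i-ta_i)/W)$, a polynomial of degree at most $2d$. We have $\tilde a_i=W(PQ/N)(\tilde z_i/W)$ and $|\tilde z_i|\le\tilde w_i\le3W$. Therefore
\[
\tilde w_i^\beta\tilde\kappa_i^\gamma\le CW^\beta(W/\tilde w_i)^\gamma|g(\lambda_i)|^{-\gamma}.
\]
Since $\tilde w_i\ge\max\{1,|z_i-\lambda_ia_i|\}$, Lemma~\ref{l:anti} gives $\EE(W/\tilde w_i)^{2\gamma}\le C$. We apply the Cauchy--Schwarz inequality, and then Lemma~\ref{l:anti} to $\lambda_i$ with the other factors fixed. This is allowed because $2\gamma\le1/(2d)$. We obtain
\begin{equation}\label{eq:CS}
\EE(\tilde w_i^\beta\tilde\kappa_i^\gamma)\le CW^\beta\bigl(\EE\|g\|^{-2\gamma}\bigr)^{1/2}.
\end{equation}

\emph{Case 1: $|a_i|\ge\delta_i/(4d)$.} Every point of the closed unit disk has the form $(z_i-ta_i)/W$ with $|t|\le2W/|a_i|$. By (\ref{eq:growth}), $\|g\|\ge c(|a_i|/W)^{2d}$. Thus the right-hand side of (\ref{eq:CS}) is at most $CW^\beta(W/|a_i|)^\alpha$. If $\kappa_i>1$, this equals $CW^\beta$. If $\kappa_i=1$, it is at most $CG$ by (\ref{eq:G}).

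\emph{Case 2: $|a_i|<\delta_i/(4d)$.} Let $\zeta$ be the root given by Lemma~\ref{l:small}. Then $W=w_i<3$, and $|z_l-\zeta|\ge\delta_i/2$ for $l\ne i$. We use (\ref{eq:growth}) at $t=(z_i-\zeta)/a_i$, which has modulus at most $2d$. Since $\zeta$ is a simple root,
\[
\|g\|\ge c|P'(\zeta/W)Q(\zeta/W)|\ge c\prod_{l\ne i}\min\{1,|\tilde z_l-\zeta|\}.
\]
The factors are independent. By Lemma~\ref{l:anti} and $\delta_i<3$, the right-hand side of (\ref{eq:CS}) is at most $C\delta_i^{-d\gamma}\le C\delta_i^{-\alpha}\le CG$.

This proves (\ref{eq:kick}) in both cases.
\end{proof}

We are ready to construct $V$.

\medskip\noindent{\bf Proof of Theorem~\ref{t:lyap}:}
Let $L>1$ be a large number, to be chosen last. Put $b_k:=L^{A^k}$ for $1\le k\le d+1$, and
\[
V:=\sum_Xb_{\sharp X}F_X+\frac KL,\qquad\Gamma:=\sum_Xb_{\sharp X}F_X(F_X/G)^q.
\]
A cluster with $F_X=G$ shows that $\Gamma\ge G$. If $\sharp Y=k$, then also $\Gamma\ge b_kG(F_Y/G)^{q+1}$. The geometric mean of these two bounds, with weights $q/(q+1)$ and $1/(q+1)$, is
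\[
\Gamma\ge b_k^{1/(q+1)}F_Y=b_{k-1}^3F_Y\ge L^2b_{k-1}F_Y.
\]
Consequently
\[
b_{\sharp X}F_X^+\le b_{d+1}+L^{-2}\Gamma\quad\text{for every cluster }X.
\]

Take $T:=(b_{d+1}L^2)^{1/\gamma}$. By (\ref{eq:exp}) we have $T^\beta=L^{1/2}$ and $b_{d+1}T^{-\gamma}=L^{-2}$. Lemmas~\ref{l:cluster} and \ref{l:kick} now give, with $c$ and $C$ independent of $L$,
\[
M_\tau V\le V-\frac KL-c\Gamma+CL^{1/2}\Bigl(b_{d+1}+\frac{\Gamma+K}{L^2}\Bigr)+CL^{-1/2}\Bigl(\Gamma+\frac K{L^2}\Bigr).
\]
We fix $L$ so large that this implies
\[
M_\tau V\le V-\frac c2\,\Gamma-\frac K{2L}+CL^{1/2}b_{d+1}.
\]
Since $\Gamma\ge G$, the function $V$ is at most a constant times $\Gamma+K$. Hence $M_\tau V\le\theta_0V+C$ for some $\theta_0\in(0,1)$.

The function $V$ is continuous and at least $1$. We have $F_X\le Ch^{2\alpha+\beta}$ and $K\le Ch^{\beta+\gamma}$, so $V\le Ch$. Conversely, by (\ref{eq:G}) and the definitions, a bound on $V$ bounds all $w_i$, $1/\delta_i$ and $\kappa_i$, and hence bounds $h$. By Remark~\ref{r:proper}, the sublevel sets of $V$ are compact.
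\qed

\medskip
For reachability we move one entry at a time along the classical Newton flow (see \cite{Sm}).

\medskip\noindent{\bf Proof of Theorem~\ref{t:reach}:}
An entry that is a root never moves. Hence it suffices to move one further entry to a root while staying in $\Omega$. Suppose that $z_i$ is not a root. Let $z[x]$ be the vector obtained from $z$ by replacing $z_i$ with $x$. The set $E:=\{x\in\CC\mid z[x]\notin\Omega\}$ is finite, because each $D_j(z[x])$ is a rational function of $x$ that does not vanish at $z_i$. Consider the rational function
\[
R(x):=p(x)\Big/\prod_{j\ne i}(x-z_j).
\]
It has a pole at $\infty$. Its zeros are simple, and they are the roots of $p$ that differ from all $z_j$ with $j\ne i$. For $x\notin E$ we have $R'(x)\ne0$ and $a_i(z[x])=R(x)/R'(x)$. Since $0\in\Delta$, we can keep the other entries fixed and move $x$ to $x-\lambda R(x)/R'(x)$ for any $\lambda\in\Delta$.

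The first such move reaches every point of a disk of positive radius. As $R$ is open, we can move to a point $x_0$ with $R(x_0)\ne0,\infty$ such that the segment $(0,1]\cdot R(x_0)$ avoids the finite set $R(E)$. This segment contains no critical value of $R$. It therefore lifts to a path $x(t)\notin E$, $t\ge0$, with $x(0)=x_0$ and $R(x(t))=e^{-t}R(x_0)$. The path satisfies $\dot x=-R(x)/R'(x)$ and converges to a zero $\zeta$ of $R$.

Uniformly for $t$ in a compact interval, the move from $x(t)$ to $x(t+s)$ requires $\lambda=s+O(s^2)$. This lies in $\Delta$ for small $s>0$. Thus every $x(t)$ can be reached in finitely many moves. The move from $x(t)$ to $\zeta$ requires $\lambda=(x(t)-\zeta)R'(x(t))/R(x(t))$. This tends to $1$, and so lies in $\Delta$ for large $t$.

It may happen that $z[\zeta]\notin\Omega$. In the last step we therefore also move the other entries that are not roots. Each of them can be placed anywhere in a disk of positive radius. The entries at roots are distinct, and $D_j=p'(z_j)\ne0$ for them. For each of the other entries, $S_j$ is a non-zero rational function, since $S_j\sim1/z_j$ as $z_j\to\infty$. Hence a generic choice gives a vector in $\Omega$.
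\qed

\subsection{Proofs of results in \ref{Conv}}\label{PConv}

We now run the compactness argument of \cite{S13} on a sublevel set of $V$. We combine it with Theorem~\ref{t:lyap} in the way familiar from Harris' theorem (see \cite{HM}).

Near a root vector $y$ we have $a_i(z)=(z_i-y_i)(1+O(\|z-y\|))$. Hence there exist $\rho_0,C_1>0$ such that $y\in Z$ and $\|z-y\|\le\rho_0$ imply $z\in\Omega$ and
\begin{equation}\label{eq:local}
|\tilde z_i-y_i|\le(|\xi_i|+C_1\|z-y\|)\,|z_i-y_i|\qquad(1\le i\le d).
\end{equation}
The same constants can be used for all polynomials near $p$.

\medskip\noindent{\bf Proof of Theorem~\ref{t:conv}:}
Choose $\rho\in(0,\rho_0/2)$ so small that $C_1\rho\le1$, that $\theta_1:=\EE(|\xi_1|+C_1\rho)^2<1$, and that the closed balls of radius $2\rho$ about the points of $Z$ are disjoint. Let
\[
\varphi(z):=\min\{1,\dist(z,Z)^2/\rho^2\},\qquad\psi:=\varphi V.
\]
By (\ref{eq:local}), $M_\tau\varphi\le\theta_1\varphi$ on $\{\varphi<1\}$. Hence $M_\tau\varphi\le\varphi$ on $\Omega$, and the continuous functions $M_\tau^n\varphi$ decrease with $n$.

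We claim that $M_\tau\psi\le\theta_0\psi+C\varphi$. Where $\varphi=1$, this follows from Theorem~\ref{t:lyap}. Where $\varphi<1$, the point $\tilde z$ lies within $2\rho$ of $Z$, where $V$ is bounded, so $M_\tau\psi\le CM_\tau\varphi\le C\varphi$. By iterating the claim we find $C_2>0$ with
\begin{equation}\label{eq:psi}
M_\tau^n\psi\le\theta_0\psi+C_2\varphi\qquad(n\ge1).
\end{equation}

Let $\mathcal K$ be the compact set $\{V\le2C_2/(1-\theta_0)\}$. For each $z\in\Omega$, Theorem~\ref{t:reach} gives a finite sequence of factors that leads from $z$ to $Z$. All nearby sequences lead into $\{\varphi<1\}$, and they have positive probability because the support of $\tau$ is $\Delta$. So $M_\tau^n\varphi(z)<1$ for some $n$. The increasing open sets $\{M_\tau^n\varphi<1\}$ therefore cover $\mathcal K$. Together with the estimate on $\{\varphi<1\}$, this gives $n_0\ge1$ and $\varepsilon_0\in(0,1)$ such that
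\begin{equation}\label{eq:coop}
M_\tau^{n_0}\varphi\le(1-\varepsilon_0)\varphi\quad\text{on }\mathcal K.
\end{equation}

Let $b:=\varepsilon_0/(2C_2)$ and $U:=\varphi+b\psi$. On $\mathcal K$, (\ref{eq:psi}) and (\ref{eq:coop}) give
\[
M_\tau^{n_0}U\le(1-\varepsilon_0/2)\varphi+b\theta_0\psi.
\]
Outside $\mathcal K$ we have $C_2\varphi\le(1-\theta_0)\psi/2$, and therefore
\[
M_\tau^{n_0}U\le U-b(1-\theta_0)\psi/2.
\]
Since $U\le(1+b)\psi$, there is a $\theta_2\in(0,1)$ with $M_\tau^{n_0}U\le\theta_2U$ on all of $\Omega$. As $\varphi\le U\le Ch$, we obtain $\theta\in(0,1)$ with $\EE\,\varphi(z^{(n)})\le Ch(z)\theta^{3n}$ for all $n$. By Markov's inequality,
\begin{equation}\label{eq:tail}
\sum_{n\ge m}\PP\bigl(\dist(z^{(n)},Z)>\min\{\rho,\theta^n\}\bigr)\le Ch(z)\theta^m.
\end{equation}
If none of the events in this sum occurs, then by (\ref{eq:local}) the root vector nearest to $z^{(n)}$ is the same for all $n\ge m$, and the orbit converges to it. This proves (1).

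If $\theta^m\le\varepsilon$, then (1) gives $\PP(N_\varepsilon>m)\le\min\{1,Ch(z)\theta^m\}$. Summing over $m$ proves (2).

By (1), (\ref{eq:local}) and the law of large numbers, the upper limit in (3) is almost surely at most $\EE\log(|\xi_1|+\varepsilon)$, for each $\varepsilon>0$. Letting $\varepsilon\to0$ proves (3).

Finally, let $g:\Omega\to[0,1]$ be continuous, equal to $1$ near $y$, and equal to $0$ near the other root vectors. By (1), $|M_\tau^ng-T_y|\le Ch\theta^n$ for large $n$. So $T_y$ is a locally uniform limit of continuous functions. This proves (4).
\qed

\medskip\noindent{\bf Proof of Theorem~\ref{t:gen}:}
For Lebesgue almost every $(p,z)$, the polynomial $p$ has simple roots and $z\in\Omega_p$. The set of $(\Lambda,p,z)$ with $(p,z)\in\mathcal A_\Lambda$ is a Borel set. By Theorem~\ref{t:conv}(1) and Fubini's theorem, $\mathcal A_\Lambda$ has full measure for almost every $\Lambda$. In particular it is dense.

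To prove openness, choose $\varepsilon>0$ so that the variables $r_n:=\varepsilon+\max_i|\lambda_i^{(n)}-1|$ satisfy $\EE\log r_n<0$. For almost every $\Lambda$ we have $r_1\cdots r_n\to0$. Fix such a $\Lambda$. Every tail of this sequence of products attains its maximum. Hence there are arbitrarily large $n$ with
\begin{equation}\label{eq:times}
r_{n+1}\cdots r_m\le1\quad\text{for all }m>n.
\end{equation}
Let $(p,z)\in\mathcal A_\Lambda$, and let $\rho:=\min\{\rho_0,\varepsilon/C_1\}$, where the constants of (\ref{eq:local}) are valid near $p$. Choose $n$ satisfying (\ref{eq:times}) with $\dist(z^{(n)},Z_p)<\rho$. For all nearby pairs, the first $n$ steps are defined and the same inequality holds. By (\ref{eq:local}), (\ref{eq:times}) and induction, their orbits lie within $r_{n+1}\cdots r_m\,\rho$ of a fixed root vector at each time $m>n$. Hence these pairs belong to $\mathcal A_\Lambda$.
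\qed

\section{Examples}\label{Examples}

We close with some admissible laws and two situations in which the classical method fails.

\begin{ex}\label{e:laws}
The uniform law $\tau$ on $\Delta$ is admissible, and $\chi(\tau)=-1/2$. For $\varepsilon\in(0,1)$, let $\nu_\varepsilon$ be the uniform law on $\{|\lambda-1|\le\varepsilon\}$ and let $\tau_\varepsilon:=(1-\varepsilon)\nu_\varepsilon+\varepsilon\tau$. Then $\tau_\varepsilon$ is admissible and $\chi(\tau_\varepsilon)=(1-\varepsilon)\log\varepsilon-1/2$. As $\varepsilon\to0$, this rate tends to $-\infty$, and $\tau_\varepsilon$ tends weakly to the Dirac measure at $1$, which gives the classical method.
\end{ex}

\begin{ex}
Let $p(x)=x^2+1$ and $z=(1,2)\in\Omega_p$. The classical orbit of $z$ is real, so it cannot converge to a root vector. By Theorem~\ref{t:conv}, the random orbit converges almost surely.
\end{ex}

\begin{ex}\label{e:gss}
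Let $d\ge7$, and let $p$ be one of the polynomials of \cite{GSS} for which the classical method has an attracting cycle of period $4$. For each $\tau_\varepsilon$ of Example~\ref{e:laws}, the random orbit converges almost surely to a root vector, even if it starts on the cycle. On the other hand, the cycle has a compact neighborhood in $\Omega_p\setminus Z_p$ that $f_{(1,\dots,1)}$ maps into its interior. The same holds for $f_\lambda$ when all $\lambda_i$ are close enough to $1$. Thus Theorem~\ref{t:conv} fails for laws supported in a sufficiently small disk about $1$. Factors far from $1$ may be as rare as we like, but they must occur.
\end{ex}

\end{document}
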